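\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Examples}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\A}{\mathcal A}
\newcommand{\nupar}{\nu_{\mathrm{par}}}

\begin{document}

\title{Statistical hyperbolicity and exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exponential growth does not imply statistical hyperbolicity, settling a question left open by Duchin, Leli\`evre and Mooney: the group $\Z\wr\Z$ is not statistically hyperbolic for any finite generating set. We show that the property depends on the generating set, and we determine which abelian-by-cyclic groups of exponential growth have it for some generating set. For linear groups of exponential growth over number fields, we prove that it can fail only if cosets of subgroups with a nontrivial normal unipotent subgroup carry the full growth rate.
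\end{abstract}

\maketitle

\section{Introduction}

Statistical hyperbolicity was defined by Duchin, Leli\`evre and Mooney \cite{DLM} as a way to detect negative curvature by counting. Let $G$ be an infinite group with a finite symmetric generating set $S$. Write $d$ for the word metric, $|g|=d(1,g)$, and $S_n$, $B_n$ for the sphere and the ball of radius $n$ about $1$. The property asks that, for most pairs of points on a large sphere, the route through $1$ is nearly a shortest one.

\begin{defn}
Set
$$
E_n(G,S)=\frac1{|S_n|^2}\sum_{x,y\in S_n}\frac{d(x,y)}n .
$$
The pair $(G,S)$ is \textit{statistically hyperbolic} if $E_n(G,S)\to2$ as $n\to\infty$.
\end{defn}

Free abelian groups \cite{DLM} and the Heisenberg group \cite{DM} fail to be statistically hyperbolic for every generating set. In the other direction, the following pairs are known to have the property.

\begin{example}
\begin{enumerate}
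\item Non-elementary hyperbolic groups \cite{DLM} and relatively hyperbolic groups \cite{OY}, with any finite generating set.
\item The direct product of such a group with a group of smaller growth rate, with a \textit{split} generating set, that is, one contained in the union of the factors \cite{DLM,OY}.
\item Non-elementary groups with a contracting element in the given Cayley graph \cite{HY}.
\item Lamplighter groups, with the generating set whose Cayley graph is a Diestel--Leader graph \cite{DLM}.
\end{enumerate}
\end{example}

The non-examples above have polynomial growth. Duchin, Leli\`evre and Mooney pointed out that they knew no non-example of exponential growth, and suggested looking among groups of non-uniform exponential growth \cite[Section 2]{DLM}. To our knowledge, it was also unknown whether statistical hyperbolicity depends on the generating set. Our first result settles both matters, by treating all abelian-by-cyclic groups of exponential growth.

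\begin{thm}\label{mainthm}
Let $G=M\rtimes\langle t\rangle$ be a finitely generated group of exponential growth, with $M$ abelian and $\langle t\rangle$ infinite cyclic.
\begin{enumerate}
\item If $S$ consists of $t^{\pm1}$ and elements of $M$, then $\limsup_n E_n(G,S)<2$.
\item If $M\otimes\Q$ is infinite dimensional, then $\limsup_nE_n(G,S)<2$ for every finite generating set $S$.
\item If $M\otimes\Q$ is finite dimensional, then $G$ is statistically hyperbolic for some finite generating set.
\end{enumerate}
\end{thm}

\begin{cor}\label{depend}
The group $\Z\wr\Z$ is not statistically hyperbolic for any finite generating set. Each of the following groups is statistically hyperbolic for one finite generating set and not for another: $BS(1,m)$ and $\Z_m\wr\Z$ for $m\ge2$, the groups $\Z^N\rtimes_A\Z$ where $A$ has an eigenvalue of modulus greater than $1$, and the finitely presented non-amenable group $BS(1,10)\times F_2$.
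\end{cor}

The last example also shows that the growth assumption in the product theorem \cite[Theorem 1.4]{OY} cannot be dropped.

Let us describe the mechanism. A typical geodesic in $M\rtimes\Z$ sweeps through linearly many cosets of $M$, and in a definite proportion of them it runs along a short loop. Two independent geodesics often run along the same loop in the same coset, and such loops cancel in $x^{-1}y$. For an arbitrary generating set, we produce the loops by an insertion argument of the kind used in Kesten's pattern theorem \cite{Kes} and in proofs of growth gaps (see \cite{DY}).

Our second result says that, among linear groups over number fields, a normal subgroup like $M$ is always behind the failure. Let $G<\GL_N(\Qb)$ be finitely generated. Call a subgroup of $G$ \textit{parabolic} if it has a nontrivial normal subgroup consisting of unipotent matrices. Define
$$
\nu=\lim_{n\to\infty}\frac{\log|B_n|}n,\qquad
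\nupar=\limsup_{n\to\infty}\frac1n\log\sup_{H,z}|B_n\cap Hz|,
$$
where $H$ runs over the parabolic subgroups and $z$ over $G$. If there is no parabolic subgroup, set $\nupar=-\infty$.

\begin{thm}\label{linear}
Let $G<\GL_N(\Qb)$ be a group of exponential growth with a finite generating set $S$. If $\nupar<\nu$, then $(G,S)$ is statistically hyperbolic. Moreover, for each $\varepsilon>0$, the proportion of pairs $x,y\in S_n$ with $d(x,y)\le(2-\varepsilon)n$ decays exponentially in $n$.
\end{thm}

The group $BS(1,m)<\GL_2(\Q)$ shows that the assumption $\nupar<\nu$ cannot be omitted. No contracting element is required, so the theorem applies in higher rank.

\begin{cor}\label{lattices}
Let $G<\GL_N(\Qb)$ be finitely generated.
\begin{enumerate}
\item Suppose that the Zariski closure of $G$ is semisimple of positive dimension, as for $\SL_N(\Z)$, $\SL_2(\Z[1/p])$ and the Hilbert modular groups. Then every finite subset of $G$ lies in a finite generating set for which $G$ is statistically hyperbolic.
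\item Suppose that $G$ is not virtually abelian and has no nontrivial unipotent element. Then $G$ is statistically hyperbolic for every finite generating set. The same holds for every uniform lattice in a non-compact connected semisimple linear Lie group.
\end{enumerate}
\end{cor}

We derive Theorem \ref{linear} from a lower bound on product sets, Theorem \ref{product}. Such bounds hold in hyperbolic groups \cite{SaY}, and more generally under the rapid decay property \cite{Sap}. In particular, rapid decay gives another route to (2) for the lattices treated in \cite{RRS,Laf,Cha}. Our proof does not use rapid decay, which fails for $\SL_N(\Z)$ when $N\ge3$. It shows that most short pieces of a typical geodesic are generic in a coset of a subgroup, and then uses such a piece to align the Cartan projections on its two sides. Aligning by a generic element is an idea of Abels--Margulis--Soifer \cite{AMS}, Benoist \cite{Ben} and Quint \cite{Qui}. The passage from approximate to exact algebraic relations among elements of small height is familiar from the work of Bourgain--Gamburd \cite{BG}.

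Two problems are left open here. We have no finitely presented group of exponential growth that fails for every generating set. Also, our method does not decide whether $\nupar<\nu$ holds for every generating set of a non-uniform lattice.

Section 2 collects preliminary facts. Section 3 proves Theorem \ref{mainthm} and Corollary \ref{depend}. Section 4, which is independent of Section 3, proves Theorem \ref{linear} and Corollary \ref{lattices}.

\section{Preliminaries}

\subsection{Growth and entropy}
Since $|S_{n+m}|\le|S_n||S_m|$, Fekete's lemma gives
\begin{equation}\label{growth}
e^{\nu n}\le|S_n|\le|B_n|=e^{\nu n+o(n)}.
\end{equation}
Order $S$. By \textit{the word} of an element we mean its lexicographically first geodesic word. Any subword of it is the word of the element it represents.

We write $\Ent(X)$ and $\Ent(X\mid Y)$ for Shannon entropy and conditional entropy. Besides the chain rule, we use the following form of Fano's inequality. Suppose that $X=X_n$ takes $e^{O(n)}$ values and that, outside an event of probability $o(1)$, it takes at most $e^{\eta n}$ values for each value of $Y$. Then $\Ent(X\mid Y)\le\eta n+o(n)$.

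\subsection{Reductive groups over valued fields}\label{valued}
Let $k$ be an algebraically closed field of characteristic zero. Let $F\supset k$ be a field with a non-archimedean absolute value that is trivial on $k$. If $W$ is a finite dimensional $k$-vector space, we give $W\otimes F$ the maximum norm of a $k$-basis. This norm does not depend on the basis.

Let $L<\GL_N$ be an algebraic group over $k$ whose identity component $L^\circ$ is reductive. Choose a maximal torus $T$ and opposite maximal unipotent subgroups $U^\pm$ normalized by $T$. Put
$$
K=\{g\in L(F):\|g\|\le1,\ \|g^{-1}\|\le1\}\supset L(k).
$$
Let $\ell=\dim U^+$, and let $w$ span the line $\Lambda^\ell\mathrm{Lie}(U^+)\subset\Lambda^\ell\mathfrak{gl}_N$. This is a highest weight vector. Its weight $\lambda$ is the sum of the positive roots, so it is regular. The span $W$ of $L^\circ(k)w$ is an irreducible $L^\circ$-module. It is $L$-invariant, because all Borel subgroups of $L^\circ$ are conjugate in $L^\circ$. Denote this representation by $\sigma:L\to\GL(W)$. Its matrix coefficients are polynomials over $k$ of degree at most $N^2$ in the entries of $g$ and $g^{-1}$. In particular $K$ acts isometrically on $W\otimes F$.

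Let $w^*\in W^*$ satisfy $w^*(w)=1$ and vanish on the other weight spaces. We use three standard facts; see \cite{Bor} for the background.
\begin{enumerate}
\item[(a)] An element $g\in L^\circ(F)$ lies in $U^-(F)T(F)U^+(F)$ if and only if $w^*(gw)\ne0$. This follows from the Bruhat decomposition, since $\lambda$ is regular.
\item[(b)] There is $C\ge1$, depending only on $L$, such that $\|u^{\pm1}\|\le\|uw\|^C$ for $u\in U^-(F)$, and $\|u^{\pm1}\|\le\|w^*\circ u\|^C$ for $u\in U^+(F)$. Indeed, both orbit maps are closed embeddings defined over $k$, since the stabilizers are trivial and orbits of unipotent groups are closed.
\item[(c)] By irreducibility, the $L^\circ(k)$-orbits of $w$ and $w^*$ contain $k$-bases of $W$ and $W^*$.
\end{enumerate}

The next lemma is a form of a familiar principle: if Cartan projections add up in a product, then the intermediate point lies near a flat determined by the product.

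\begin{lem}\label{flat}
For each $g\in L(F)$ there is $c\in K$ with the following property. If $g=ab$ with $a,b\in L(F)$ and
$$\|\sigma(a)\|\,\|\sigma(b)\|\le\theta\|\sigma(g)\|,$$
then $a=cse$ with $s\in T(F)$ and $\|e^{\pm1}\|\le\theta^C$.
\end{lem}

\begin{proof}
Let $a\in L(F)$. After multiplying on the right by an element of $L(k)$, we may assume by (c) that $a\in L^\circ(F)$ and $|w^*(aw)|=\|w^*\circ a\|$. By (a) we have $a=u^-su^+$, and then $\|w^*\circ u^+\|=1$. So $u^+\in K$ by (b). Thus $L(F)=U^-(F)T(F)K$. Conjugating by a representative of the longest Weyl element gives
\begin{equation}\label{iwasawa}
L(F)=T(F)U^+(F)K.
\end{equation}

Similarly, after multiplying $g$ on both sides by elements of $L(k)$, we have $g\in L^\circ(F)$ and $|w^*(gw)|=\|\sigma(g)\|$. Then $g=u^-\tau u^+$ with $\tau\in T(F)$, $|\lambda(\tau)|=\|\sigma(g)\|$ and $\|u^-w\|=\|w^*\circ u^+\|=1$. Hence the original $g$ equals $c\tau c'$ with $c,c'\in K$.

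Replacing $a$ by $c^{-1}a$ and $b$ by $bc'^{-1}$, we may assume $ab=\tau$. Write $a=su\kappa$ as in \eqref{iwasawa}. Then
$$
\|\sigma(a)\|\ge\|w^*\circ a\|=|\lambda(s)|\,\|w^*\circ u\|,\qquad
\|\sigma(b)\|\ge\|u^{-1}s^{-1}\tau w\|=|\lambda(\tau)|/|\lambda(s)|.
$$
Therefore $\|w^*\circ u\|\le\theta$. By (b), we can take $e=u\kappa$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We regard $M$ as a finitely generated $\Z[t^{\pm1}]$-module. We write $g=(m(g),h(g))\in M\times\Z$, with the product
$$
(m,h)(m',h')=(m+t^hm',\,h+h').
$$
We call $h(g)$ the \textit{height} of $g$, and put $r=\max_{s\in S}|h(s)|$. A subword of a word \textit{starts at height} $j$ if the preceding prefix has height $j$. A \textit{loop} is a nonempty subword of height $0$.

We first show that many loops force shortcuts. We then find the loops in cases (1) and (2). Case (3) is a separate count.

\subsection{Matching loops}
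Say that $x$ is \textit{$(K,\ell)$-rich} if its word has loops of length at most $K$ starting at $\ell$ or more different heights.

\begin{lem}\label{match}
For any $K,\gamma>0$ there is $c>0$ with the following property. Let $x,y$ be independent, identically distributed random elements of $B_n$, each $(K,\gamma n)$-rich with probability at least $1/2$. Then
$$\mathbb E\big(|x|+|y|-d(x,y)\big)\ge cn.$$
\end{lem}

\begin{proof}
Let $J(x)$ be the set of pairs $(j,w)$ such that $w$ is a loop of length at most $K$ which occurs in the word of $x$, starting at height $j$. Let $C$ be the number of words of length at most $K$. There are at most $C(2rn+1)$ possible pairs, so the Cauchy--Schwarz inequality gives
$$
\mathbb E|J(x)\cap J(y)|=\sum_{(j,w)}\mathbb P\big((j,w)\in J(x)\big)^2\ge\frac{(\gamma n/2)^2}{C(2rn+1)}.
$$

Choose $J\subset J(x)\cap J(y)$ whose heights differ pairwise by more than $rK$, with $|J|\ge|J(x)\cap J(y)|/(C(rK+1))$. For each pair in $J$, choose one occurrence in each of the two words. Within either word these occurrences are disjoint, because overlapping loops start at heights differing by at most $rK$.

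Delete all the chosen occurrences. This does not change the height at which any remaining letter starts. So the new words represent $gx$ and $gy$ for the same element
$$
g=\Big(-\sum_{(j,w)\in J}t^jm(w),\ 0\Big).
$$
Hence $d(x,y)=d(gx,gy)\le|x|+|y|-2|J|$. Taking expectations completes the proof.
\end{proof}

\subsection{Finding loops}
Let $\lambda_K$ be the number of elements of $G$ represented by words of length $K$ that contain no loop.

\begin{lem}\label{loopfree}
In cases (1) and (2) of Theorem \ref{mainthm}, $\limsup_K\frac1K\log\lambda_K<\nu$.
\end{lem}

\begin{proof}
In case (1), the only words of length $K$ without loops are $t^{\pm K}$, and $\nu>0$.

In case (2), the finitely generated $\Q[t^{\pm1}]$-module $M\otimes\Q$ has a nonzero free summand. Clearing denominators, we obtain a module homomorphism $\phi:M\to\Z[t^{\pm1}]$ and an element $a\in M$ with $\phi(a)\ne0$. Let $C=\sum_{s\in S}\|\phi(m(s))\|_1$, where $\|\cdot\|_1$ is the sum of the absolute values of the coefficients. Put $b=(2C+1)a$, and let $\ell$ be the word length of $(b,0)$.

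Let $x$ be represented by a word of length $K$ without loops, and fix such a word. Its $K+1$ prefixes have distinct heights. Hence all coefficients of $\phi(m(x))$ lie in $[-C,C]$. Fix $0<p<1$. For each set $I$ of $\lfloor pK\rfloor$ of these heights, insert $(b,0)$ after the corresponding prefixes. This gives
$$
x_I=\Big(m(x)+\sum_{j\in I}t^jb,\ h(x)\Big)\in B_{K+\ell pK}.
$$
Reducing $\phi(m(x_I))$ modulo $2C+1$ recovers $\phi(m(x))$. So $x_I$ determines $\phi(a)\sum_{j\in I}t^j$, hence $I$, hence $x$. Therefore
$$
\lambda_K\,p^{-\lfloor pK\rfloor}\le\lambda_K\binom{K+1}{\lfloor pK\rfloor}\le|B_{K+\ell pK}|.
$$
By \eqref{growth}, the upper limit in question is at most $\nu+p(\nu\ell-\log(1/p))$. This is less than $\nu$ for small $p$.
\end{proof}

\begin{lem}\label{rich}
In cases (1) and (2), there are $K,\gamma>0$ such that the proportion of $(K,\gamma n)$-rich elements in $S_n$ tends to $1$.
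\end{lem}

\begin{proof}
By Lemma \ref{loopfree}, we can fix $K$ and $\varepsilon>0$ with $\lambda_K+2rK+1\le e^{(\nu-2\varepsilon)K}$. Suppose that $x\in S_n$ is not $(K,\gamma n)$-rich. Cut its word into blocks of length $K$ and a remainder of length less than $K$. Record the following data:
\begin{itemize}
\item for each block without a loop, the element it represents;
\item for each block with a loop, only its height;
\item the remainder.
\end{itemize}
There are $O(e^{(\nu-2\varepsilon)n})$ possible records. The record determines the height at which each block starts. So it determines $x$, except for the contribution to $m(x)$ of the blocks with a loop.

That contribution is a sum of at most $n$ terms $t^jm(s)$ with $s\in S$. Each $j$ is within $rK$ of the starting height of a loop of length at most $K$. Thus all $j$ lie in a set $Z\subset[-rn,rn]$ with $|Z|\le\gamma'n$, where $\gamma'=(2rK+1)\gamma$. The sum is determined by $Z$ and a multiset of at most $n$ elements of $Z\times S$. The number of choices is at most
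$$
\Big(\sum_{i\le\gamma'n}\binom{2rn+1}{i}\Big)\binom{n+\lfloor|S|\gamma'n\rfloor}{n}.
$$
If $\gamma$ is small enough, this is at most $e^{\varepsilon n}$ for large $n$. So $O(e^{(\nu-\varepsilon)n})$ elements of $S_n$ are not rich, and \eqref{growth} applies.
\end{proof}

Lemmas \ref{match} and \ref{rich} prove parts (1) and (2) of Theorem \ref{mainthm}.

\subsection{The case of finite rank}
Assume that $M\otimes\Q$ is finite dimensional. Let $e_1,\dots,e_k$ generate the module $M$. Each $e_i$ is annihilated by a nonzero integer polynomial. So there is $P\in\Z[t]$ with $PM=0$ and $P(0)\ne0$. Put $Q=\|P\|_1$, and define
$$
D=\Big\{\sum_ic_ie_i:\ c_i\in\Z,\ |c_i|\le Q\Big\},\qquad S=\{(m,1):m\in D\}^{\pm1}.
$$
Then $S$ generates $G$. The rounding step below is the usual shadowing argument of algebraic dynamics; compare \cite{LS}.

\begin{lem}\label{lowheight}
Uniformly in $0\le a\le\ell$, we have
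$$\#\{g\in B_\ell:|h(g)|\le a\}\le e^{\nu(\ell+a)/2+o(\ell)}.$$
\end{lem}

\begin{proof}
Take a word of length at most $\ell$ for $g$, and let $p$ and $q$ be the least and greatest heights of its prefixes. The height changes by $\pm1$ at each step, so $R:=q-p\le(\ell+a)/2$. Moreover $m(g)=\sum_if_ie_i$, where each $f_i\in\Z[t^{\pm1}]$ is supported in $I=[p,q-1]$ and $\|f_i\|_1\le Q\ell$.

Identify Laurent polynomials with finitely supported sequences. There is a real sequence $\psi$ on $\Z$, of at most polynomial growth, with $P*\psi=\delta_0$. To construct it, decompose $1/P$ into partial fractions. Expand $(t-\zeta)^{-j}$ in powers of $t$ if $|\zeta|\ge1$, and in powers of $t^{-1}$ otherwise. Then take the real part.

Let $\tilde f_i$ equal $\lfloor\psi*f_i\rfloor$ on $I$ and $0$ elsewhere. Put $f_i'=f_i-P\tilde f_i$, so that $f_i'e_i=f_ie_i$. The support of $f_i'$ lies in $[p,q-1+\deg P]$. Since $f_i'=P*(\psi*f_i-\tilde f_i)$, its coefficients on $[p+\deg P,q-1]$ have absolute value at most $Q$. The remaining coefficients, at most $2\deg P$ of them, are integers bounded by a polynomial in $\ell$.

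So, given $p$ and $q$, the element $m(g)$ lies in one of polynomially many translates of $t^p(D+tD+\dots+t^{R-1}D)$. This set has at most $|B_R|$ elements, since the words $(m_0,1)\cdots(m_{R-1},1)$ with $m_j\in D$ have length $R$. There are polynomially many choices of $p,q,h(g)$, and the lemma follows from \eqref{growth}.
\end{proof}

Fix $0<\varepsilon<1/2$. By Lemma \ref{lowheight} and \eqref{growth}, the proportion of $x\in S_n$ with $|h(x)|>(1-\varepsilon)n$ tends to $1$. Let $x,y$ be two such elements.

If their heights have opposite signs, then $d(x,y)\ge2(1-\varepsilon)n$. If the signs agree, then $|h(x^{-1}y)|\le\varepsilon n$. In that case, for each $x$, Lemma \ref{lowheight} leaves at most $e^{\nu(1-\varepsilon/2)n+o(n)}=o(|S_n|)$ choices of $y$ with $d(x,y)\le2(1-\varepsilon)n$. Hence $\liminf_nE_n(G,S)\ge2(1-\varepsilon)$. As $\varepsilon$ is arbitrary, Theorem \ref{mainthm} is proved.

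\begin{proof}[Proof of Corollary \ref{depend}]
Only the last example is not a case of Theorem \ref{mainthm}. Give $G=BS(1,10)=\Z[1/10]\rtimes\Z$ the generators $t^{\pm1}$ and $(\pm j,0)$ for $1\le j\le9$. The ball of radius $2n$ has at least $10^n$ elements, so the growth rate exceeds $\log3$. If $F_2$ is generated by a sufficiently large ball, the resulting split generating set is statistically hyperbolic by \cite[Theorem 1.4]{OY}.

Now generate $F_2$ by a free basis, with growth rate $\log3$. Let $(x,x')$ and $(y,y')$ be independent and uniform on the sphere of radius $n$ in $G\times F_2$. By \eqref{growth}, $|x|\ge n/2$ with probability tending to $1$. Given its length, $x$ is uniform on a sphere of $G$. So Lemmas \ref{rich} and \ref{match} give $\mathbb E(|x|+|y|-d(x,y))\ge cn$ for some $c>0$ and large $n$. Finally,
$$d\big((x,x'),(y,y')\big)\le2n-\big(|x|+|y|-d(x,y)\big),$$
so this generating set is not statistically hyperbolic.
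\end{proof}

\section{Statistical hyperbolicity of linear groups}

In this section we prove the following statement.

\begin{thm}\label{product}
Let $(G,S)$ be as in Theorem \ref{linear}, with $\nupar<\nu$. For each $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$, every $\Omega\subset S_n\times S_n$ with $|\Omega|\ge e^{-\delta n}|S_n|^2$ satisfies
$$\#\{xy:(x,y)\in\Omega\}\ge e^{(2\nu-\varepsilon)n}.$$
\end{thm}

Theorem \ref{linear} follows at once. Indeed, the pairs with $|xy|\le(2-\varepsilon)n$ have fewer than $e^{(2\nu-\varepsilon\nu/2)n}$ products for large $n$. So they form an exponentially small part of $S_n\times S_n$, and $S_n$ is closed under inversion.

Restriction of scalars preserves the set of unipotent elements. So, after changing $N$, we assume that $G<\GL_N(\Z[1/q])$ for an integer $q$. Let $\Sigma$ consist of the real place and the primes dividing $q$. We use the faithful representation
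$$
\rho(g)=\big(1\oplus g\oplus(g^{-1})^{\mathsf T}\big)^{\otimes N^2}.
$$
Every polynomial of degree at most $N^2$ in the entries of $g$ and $g^{-1}$ is a linear function of $\rho(g)$.

Let $\A$ be a unital $\Q$-algebra of matrices of the size of $\rho$. Then $H_\A=\{g\in G:\rho(g)\in\A\}$ is a subgroup of $G$. We call $\A$ \textit{$m$-short} if it is spanned by $\rho(H_\A\cap B_m)$.

\subsection{Generic products}
The following proposition says that a short generic element, placed between two long ones, allows us to recover the factors from the product. The essential point is that the estimate is uniform in $\A$.

\begin{prop}\label{generic}
For each $\eta>0$ there is $\delta\in(0,1]$ with the following property. Let $n\ge1/\delta$, and let $\A$ be a $\delta n$-short algebra such that $H=H_\A$ is not parabolic. Then there is a set $\mathcal G\subset H\times H$ satisfying:
\begin{enumerate}
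\item for any $a,b\in H\cap B_{4n}$ there are $|\Sigma|$ proper subspaces of $\A$ such that $(af,b)\in\mathcal G$ for every $f\in H\cap B_{\delta n}$ with $\rho(f)$ outside these subspaces;
\item every $g\in H$ has at most $e^{\eta n}$ factorizations $g=ab$ with $(a,b)\in\mathcal G$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the statement fails for some $\eta$. For each $j\ge1$, take a counterexample $n_j,\A_j,H_j$ with $\delta=1/j$. Fix a non-principal ultrafilter on the indices $j$. Limits, asymptotic notation and ``almost all'' refer to this ultrafilter.

\smallskip
\textit{Step 1: the limit field.}
Let $\hgt$ be the absolute logarithmic Weil height. Let $F$ be the field of sequences $(x_j)$ of algebraic numbers with bounded degree and $\hgt(x_j)=O(n_j)$, modulo equality for almost all $j$. Let $k\subset F$ be given by $\hgt(x_j)=o(n_j)$. Let $k_0\subset k$ consist of the rational sequences. By the standard height inequalities \cite[Chapter 1]{BoG}, these are fields and $k$ is algebraically closed.

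For $v\in\Sigma$, extend $|\cdot|_v$ to $\Qb$ and set
$$|x|_v=\lim_j|x_j|_v^{1/n_j}\qquad(x\in F).$$
For a nonzero algebraic number $\alpha$ we have $\big|\log|\alpha|_v\big|\le\deg(\alpha)\hgt(\alpha)$. So this formula defines an absolute value on $F$ that is trivial on $k$. It is non-archimedean because $2^{1/n_j}\to1$. Thus Section \ref{valued} applies for each $v$.

\smallskip
\textit{Step 2: the limit group.}
Choose $f_j^1,\dots,f_j^e\in H_j\cap B_{n_j/j}$ whose images under $\rho$ form a basis of $\A_j$. Here $e$ is constant for almost all $j$. These sequences define $f^1,\dots,f^e\in\GL_N(k_0)$. Let $\A$ be the $k$-span of the $\rho(f^i)$.

By Cramer's rule, a sequence $h_j\in H_j$ of length $O(n_j)$ defines a matrix $h$ with $\rho(h)\in\A\otimes F$. If its length is $o(n_j)$, then $\rho(h)\in\A$. It follows that $\A$ is a unital algebra, and that
$$\mathbf H=\{g\in\GL_N:\rho(g)\in\A\}$$
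is an algebraic group over $k$. The above sequences define points of $\mathbf H(F)$ and $\mathbf H(k)$, respectively.

Choose a basis of $k_0^N$ adapted to a composition series for the group $\langle f^1,\dots,f^e\rangle$. Every element of $\mathbf H$ is a linear combination of the $f^i$, so it is block triangular in this basis. Let $\pi:\mathbf H\to\GL_N$ be the block diagonal part, and put $L=\pi(\mathbf H)$. In characteristic zero, complete reducibility persists under field extension. So $L$ acts completely reducibly on $k^N$, and $L^\circ$ is reductive.

The basis is represented by rational bases of height $o(n_j)$. For almost all $j$, they similarly define homomorphisms $\pi_j:H_j\to\GL_N(\Q)$ with unipotent kernel. Since $H_j$ is not parabolic, $\pi_j$ is injective. There are positive integers $q_j=e^{o(n_j)}$ such that all matrices in $q_j\pi_j(H_j)$ have entries in $\Z[1/q]$. At most $2q_je^{|\Sigma|\beta n_j}+1$ numbers $x\in q_j^{-1}\Z[1/q]$ satisfy $|x|_v\le e^{\beta n_j}$ for all $v\in\Sigma$. Hence, for any $\beta>0$,
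\begin{equation}\label{northcott}
\#\{h\in H_j:\|\pi_j(h)\|_v\le e^{\beta n_j}\text{ for all }v\in\Sigma\}\le e^{N^2|\Sigma|\beta n_j+o(n_j)}.
\end{equation}

Take $\sigma$, $W$, $T$ and $C$ for $L$ from Section \ref{valued}, and fix a $k$-basis of $W$. By the choice of $\rho$, there is a $k$-linear map $\hat\sigma$ on matrices with $\hat\sigma(\rho(g))=\sigma(\pi(g))$ for $g\in\mathbf H$. By Burnside's theorem, $\hat\sigma(\A)=\mathrm{End}(W)$. Represent $\hat\sigma$ by linear maps $\hat\sigma_j$ with algebraic coefficients, and put $\sigma_j=\hat\sigma_j\circ\rho$.

Fix $\beta,\varepsilon>0$ with $N^2|\Sigma|\beta<\eta/2$ and $(2C+1)\varepsilon<\beta$. Let $\mathcal G_j$ be the set of pairs $a,b\in H_j\cap B_{5n_j}$ such that
\begin{equation}\label{aligned}
\|\sigma_j(a)\|_v\,\|\sigma_j(b)\|_v\le e^{\varepsilon n_j}\|\sigma_j(ab)\|_v
\end{equation}
for all $v\in\Sigma$. We show that $\mathcal G_j$ satisfies (1) and (2) for almost all $j$, which is a contradiction.

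\smallskip
\textit{Step 3: property (1).}
Suppose that (1) fails for almost all $j$. Then there are $v\in\Sigma$ and $a_j,b_j\in H_j\cap B_{4n_j}$ with the following property: the elements $f\in H_j\cap B_{n_j/j}$ for which $(a_jf,b_j)$ violates \eqref{aligned} at $v$ have images spanning $\A_j$. Choose $e$ of them giving a basis. In the limit we get $e$ points of $\mathbf H(k)$ whose images under $\rho$ form a basis of $\A$.

Write $\bar a=\sigma(\pi(a))$ and $\bar b=\sigma(\pi(b))$. Points of $\mathbf H(k)$ act isometrically, so this basis lies in
$$
\A'=\{\xi\in\A:\|\bar a\,\hat\sigma(\xi)\,\bar b\|_v<\|\bar a\|_v\|\bar b\|_v\}.
$$
By the ultrametric inequality, $\A'$ is a $k$-subspace. It is proper, because a suitable elementary matrix $E$ satisfies $\|\bar aE\bar b\|_v=\|\bar a\|_v\|\bar b\|_v$, and $E\in\hat\sigma(\A)$. This is a contradiction.

\smallskip
\textit{Step 4: property (2).}
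Suppose that, for almost all $j$, some $g_j$ has more than $e^{\eta n_j}$ factorizations in $\mathcal G_j$. Fix an integer $m$. By \eqref{northcott}, we can greedily choose $m$ of the first factors $a_j^1,\dots,a_j^m$ such that, whenever $i<i'$,
$$\|\pi_j(a_j^i)^{-1}\pi_j(a_j^{i'})\|_v>e^{\beta n_j}\quad\text{for some }v\in\Sigma.$$
In the limit, for each $i<i'$ there is $v$ with $\|\pi(a^i)^{-1}\pi(a^{i'})\|_v\ge e^\beta$.

By \eqref{aligned} and Lemma \ref{flat}, for each $v$ we can write $\pi(a^i)=c_vs_v^ie_v^i$. Here $c_v$ is independent of $i$ with $\|c_v^{\pm1}\|_v\le1$, $s_v^i\in T(F)$, and $\|(e_v^i)^{\pm1}\|_v\le e^{C\varepsilon}$. Since $|a_j^i|\le5n_j$, the norms $\|(s_v^i)^{\pm1}\|_v$ are bounded independently of $m$.

Diagonalize $T$ over $k$. The numbers $\log|\cdot|_v$ of the diagonal entries of $s_v^i$, for $v\in\Sigma$, form a point in a fixed bounded subset of $\mathbb R^{N|\Sigma|}$. If $m$ is large, two of these points are within $\varepsilon$ in every coordinate. For the corresponding $i<i'$ and every $v$,
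$$\|\pi(a^i)^{-1}\pi(a^{i'})\|_v\le e^{(2C+1)\varepsilon}<e^\beta.$$
This contradiction completes the proof.
\end{proof}

\subsection{Decomposing geodesics}
A \textit{large family} consists of sets $\Omega_n\subset S_n\times S_n$, for infinitely many $n$, with $|\Omega_n|=e^{2\nu n+o(n)}$. A \textit{subfamily} is obtained by discarding indices and passing to subsets.

Given a large family, let $(X,Y)$ be uniform on $\Omega_n$. For rational numbers $0\le s\le t\le1$, let $Y_{st}$ be the element represented by the letters of the word of $Y$ in positions $\lfloor sn\rfloor+1,\dots,\lfloor tn\rfloor$. Let $V_{st}$ be the $\Q$-span of all values of $\rho(Y_{st})$. Call $(X,Y_{0s},Y_{t1})$ the \textit{exterior} of $[s,t]$. Together with $Y_{st}$ it determines $(X,Y)$. By \eqref{growth},
\begin{equation}\label{exterior}
\text{the exterior takes at most }e^{(2-(t-s))\nu n+o(n)}\text{ values.}
\end{equation}

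\begin{lem}\label{minimal}
Every large family has a large subfamily with the following properties, for all rational $s<t$.
\begin{enumerate}
\item For large $n$, the dimension $\Delta(s,t)$ of $V_{st}$ does not depend on $n$.
\item If $V'$ is a subspace depending only on $n$ and the exterior of $[s,t]$, then
$$\mathbb P\big(\rho(Y_{st})\in V'\text{ and }V_{st}\not\subset V'\big)\to0.$$
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate the rational intervals. At stage $i$, pass to a large subfamily on which $\dim V_{st}$, for the $i$-th interval, is constant and as small as possible. Then choose from the $i$-th family one index $n_i>n_{i-1}$ whose set has size at least $e^{(2\nu-1/i)n_i}$. The resulting diagonal family is large, and is eventually a subfamily of each stage. So (1) holds, and passing to a large subfamily cannot lower any $\Delta(s,t)$.

Fix $s<t$. There is $c>0$ such that, for large $n$, each proper subspace of $V_{st}$ contains $\rho(Y_{st})$ with probability at most $e^{-2cn}$. Otherwise we would obtain a large subfamily with smaller $\Delta(s,t)$.

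Call a value of $Y_{st}$ \textit{light} if its probability is less than $e^{-(\nu(t-s)+c)n}$. By \eqref{growth}, $Y_{st}$ is light with probability $o(1)$. A subspace not containing $V_{st}$ contains the images of at most $e^{(\nu(t-s)-c)n}$ values that are not light. By \eqref{exterior}, the event in (2) therefore contains at most $e^{(2\nu-c)n+o(n)}=o(|\Omega_n|)$ pairs for which $Y_{st}$ is not light.
\end{proof}

From now on our family satisfies Lemma \ref{minimal}.

\begin{lem}\label{algebra}
Let $s<r<t$ be rational, and let $n$ be large. Then $V_{sr}V_{rt}\subset V_{st}$. In particular, $\Delta$ is monotone under inclusion of intervals.

Suppose moreover that $\Delta(s,r)=\Delta(r,t)=\Delta(s,t)$. Then, for any values $u$ of $Y_{sr}$ and $z$ of $Y_{rt}$,
$$\A:=\rho(u)^{-1}V_{sr}=V_{rt}\,\rho(z)^{-1}$$
is a unital algebra.
\end{lem}

\begin{proof}
The subspace $V_{st}\,\rho(Y_{rt})^{-1}$ is determined by $Y_{r1}$ and contains $\rho(Y_{sr})$. By Lemma \ref{minimal}(2), it contains $V_{sr}$ with probability tending to $1$. So the non-random subspace $\{\xi:V_{sr}\xi\subset V_{st}\}$ contains $\rho(Y_{rt})$ with probability tending to $1$. By Lemma \ref{minimal}(2) again, it contains $V_{rt}$. Monotonicity follows, because all these spaces contain invertible matrices.

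If the three dimensions agree, then $V_{sr}\rho(z)=V_{st}=\rho(u)V_{rt}$. So both expressions for $\A$ equal $\rho(u)^{-1}V_{st}\,\rho(z)^{-1}$. This space contains the identity, and
$$\A\A=\rho(u)^{-1}V_{sr}V_{rt}\,\rho(z)^{-1}\subset\A.\qedhere$$
\end{proof}

\subsection{Calculating the entropy of $XY$}
Put $Z_t=XY_{0t}$. Passing to a subsequence, we assume that
$$\Lambda(t)=\lim_n\frac1n\Ent(X\mid Z_t)$$
exists for all rational $t\in[0,1]$. Note that $\Lambda(0)=0$. For $s<t$ we have $Z_t=Z_sY_{st}$, so the chain rule gives
\begin{equation}\label{chain}
-\Ent(Y_{st})\le\Ent(X\mid Z_t)-\Ent(X\mid Z_s)\le\Ent(Y_{st}\mid Z_t).
\end{equation}
Thus $\Lambda$ extends to a $\nu$-Lipschitz function on $[0,1]$.

\begin{lem}\label{increment}
Let $\eta>0$, and let $\delta$ be given by Proposition \ref{generic}. Suppose that $s<r<t$ are rational, $r-s<\delta/3$, and $\Delta(s,r)=\Delta(r,t)=\Delta(s,t)$. Then
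$$\Lambda(t)-\Lambda(s)\le\nu(r-s)+\eta.$$
\end{lem}

\begin{proof}
Fix $u$, $z$ and $\A$ as in Lemma \ref{algebra}, and put $H=H_\A$. For large $n$,
$$f=u^{-1}Y_{sr}\in H\cap B_{\delta n},\qquad b=Y_{rt}z^{-1}\in H\cap B_{2n}.$$
The values of $\rho(f)$ span $\A$, so $\A$ is $\delta n$-short. By \eqref{exterior}, $Y_{rt}$ takes at least $e^{\nu(t-r)n-o(n)}$ values, and they all lie in $Hz\cap B_{(t-r)n+1}$. Since $\nupar<\nu$, the subgroup $H$ is not parabolic for large $n$. Let $\mathcal G$ be given by Proposition \ref{generic}.

Choose a shortest representative in each left coset of $H$. Write $Z_su=ga$, where $g$ is the representative of $Z_suH$ and $a\in H$. As $|Z_su|\le2n$, we have $|a|\le4n$. Now
$$Z_tz^{-1}=g\cdot afb.$$
So $Z_t$ determines the coset $gH$, hence $g$, hence the product $afb$.

Both $a$ and $b$ are functions of the exterior of $[s,r]$. Consider the $|\Sigma|$ proper subspaces of $\A$ that Proposition \ref{generic}(1) assigns to $(a,b)$. Multiplied on the left by $\rho(u)$, they become proper subspaces of $V_{sr}$. By Lemma \ref{minimal}(2), we conclude that $(af,b)\in\mathcal G$ with probability tending to $1$.

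On this event, Proposition \ref{generic}(2) leaves at most $e^{\eta n}$ values of $b$ for each value of $Z_t$. Hence
$$
\Ent(Y_{st}\mid Z_t)\le\Ent(Y_{sr})+\Ent(b\mid Z_t)\le\nu(r-s)n+\eta n+o(n).
$$
The lemma follows from \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
If the theorem fails, there are $\varepsilon>0$ and a large family for which $XY$ takes at most $e^{(2\nu-\varepsilon)n}$ values. This bound passes to subfamilies, so we may assume everything arranged above.

For $p\in(0,1)$, let $\Delta(p)$ be the minimum of $\Delta(s,t)$ over rational $s<p<t$. The function $\Delta(p)$ takes finitely many values, and a subset of $\mathbb R$ has only countably many points isolated from the right. So, for all but countably many $p$, there are points $p'>p$ arbitrarily close to $p$ with $\Delta(p')=\Delta(p)$.

Fix such a $p$, and rational numbers $s_0<p<t_0$ with $\Delta(s_0,t_0)=\Delta(p)$. Let $t\in(p,t_0]$ be rational, and choose $p'\in(p,t)$ with $\Delta(p')=\Delta(p)$. Take rational numbers $s,r$ with $s_0\le s<p<r<p'$. Then $\Delta(s,r)\ge\Delta(p)$ and $\Delta(r,t)\ge\Delta(p')$. By monotonicity,
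$$\Delta(s,r)=\Delta(r,t)=\Delta(s,t)=\Delta(p).$$
Letting $s,r\to p$ in Lemma \ref{increment}, and then $\eta\to0$, we obtain $\Lambda(t)\le\Lambda(p)$.

So the Lipschitz function $\Lambda$ has non-positive derivative almost everywhere, and $\Lambda(1)\le\Lambda(0)=0$. Consequently,
$$\Ent(XY)=\Ent(X,Y)-\Ent(X\mid XY)=2\nu n-o(n).$$
This contradicts the bound on the number of values of $XY$.
\end{proof}

\subsection{Proof of Corollary \ref{lattices}}
For (1), we construct a generating set with $\nupar<\nu$. Generating sets with a growth gap for infinite index subgroups were constructed for lattices with property (T) by Skenderi--Yehuda \cite{SkY}. We build ours from a random walk, in the spirit of Choi \cite{Choi}.

After restriction of scalars, the Zariski closure of $G$ is a subdirect product of Galois conjugates of the original one, so it is still semisimple. Let $R\ni1$ be a finite symmetric generating set containing the given subset. Let $\mu$ be the uniform measure on $R$, and $\mu^k$ its $k$-th convolution power.

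We use the theorem of Salehi Golsefidy--Varj\'u \cite[Theorem 1]{SGV}: if the Zariski closure of $G<\GL_N(\Z[1/q])$ has perfect identity component, then the Cayley graphs of the reductions $G_p$ of $G$ modulo the primes $p\nmid q$ form an expander family. So there is $\theta\in(0,1)$ such that $\mu$ has norm at most $\theta$ on the functions of mean zero on each $G_p$.

Let $H$ be a parabolic or trivial subgroup. Its Zariski closure has smaller dimension than that of $G$, and hence meets $G$ in a subgroup of infinite index. Any finite set of distinct cosets of this closure stays distinct modulo large primes. Thus $[G_p:H_p]\to\infty$. From $\mu^k(gHg')\le[G_p:H_p]^{-1}+\theta^k$ we get $\mu^k(gHg')\le\theta^k$ for all $g,g',k$. By the spectral theorem, $\mu$ has norm at most $\theta$ on $\ell^2(G/H)$.

Let $\alpha=\lim_k\Ent(\mu^k)/k$. The case $H=1$ shows that $\alpha>0$. Fix $\varepsilon\in(0,1)$ with $3\varepsilon<\log(1/\theta)$ and $\varepsilon\log|R|<\alpha-2\varepsilon$. For large $k$, put
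$$S=\{g\in G:\mu^k(g)\ge e^{-(\alpha+\varepsilon)k}\}\cup R^{\lfloor\varepsilon k\rfloor}.$$
This is a finite symmetric generating set containing $R$. By the Shannon theorem for random walks \cite[Theorem 2.1]{KV}, $\mu^k(S)\to1$ as $k\to\infty$. Every element of $R^k$ has $S$-length at most $\lceil2/\varepsilon\rceil$. So the mean $S$-length under $\mu^k$ is at most $1+o(1)$. Guivarc'h's inequality \cite{Gui} bounds the asymptotic entropy $k\alpha$ of the measure $\mu^k$ by $\nu$ times this mean. Hence $\nu\ge(\alpha-\varepsilon)k$ for large $k$.

On the other hand, the indicator function of $S$ acts on $\ell^2(G/H)$ with norm at most
$$e^{(\alpha+\varepsilon)k}\theta^k+|R|^{\varepsilon k}\le2e^{(\alpha-2\varepsilon)k}.$$
Since $1\in S$, the number $|B_n\cap Hz|$ is bounded by a matrix entry of the $n$-th power of this operator. So $\nupar\le(\alpha-2\varepsilon)k+\log2<\nu$ for large $k$, and Theorem \ref{linear} applies.

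For (2), there is no parabolic subgroup, so we only need exponential growth. Otherwise, by the theorems of Tits and Milnor--Wolf, $G$ is virtually nilpotent. A finite index subgroup is then triangularizable. Its commutator subgroup is unipotent, hence trivial, contrary to our assumption.

Finally, let $\Gamma$ be a uniform lattice in a non-compact connected semisimple linear Lie group. This Lie group is $\mathbf G(\mathbb R)^\circ$ for an algebraic group $\mathbf G$, which we may take to be defined over $\mathbb R\cap\Qb$. Then $\mathrm{Hom}(\Gamma,\mathbf G(\mathbb R))$ is a real algebraic set defined over this real closed field, so its algebraic points are dense. By Weil's theorem \cite{Weil}, every homomorphism close to the inclusion is injective with discrete cocompact image. So we may assume that $\Gamma$ has algebraic entries.

The conjugacy class in $\mathbf G(\mathbb R)^\circ$ of an element of a uniform lattice is closed. The class of a nontrivial unipotent element accumulates at $1$, by the Jacobson--Morozov theorem. So $\Gamma$ has no nontrivial unipotent element. It is non-amenable, hence not virtually abelian, and the first assertion of (2) applies. \qed

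\end{document}
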